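\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\nuc}{\mathrm{nuc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gap}{Gap}

\title{Low-Rank Dual Extrapolation for Nonsmooth Matrix\\ Optimization Problems Without a Warm Start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex relaxations of low-rank recovery problems often ask to minimize a maximum of smooth functions over the spectrahedron. Garber and Kaplan showed that, under strict complementarity, mirror-prox methods attain their $O(1/t)$ rate on such problems using only low-rank SVDs, provided that they start close to a primal-dual solution.

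We remove the warm start and determine the cost of doing so. Suppose that some saddle-point satisfies generalized strict complementarity with rank $r$ and eigen-gap $\delta$. We give a deterministic method that starts with no information about the solution, does not know $\delta$, and reaches duality gap $\epsilon$ after
\[
O\left(\frac{\beta D^2}{\epsilon}+\frac{\beta^2D^2}{r\max\{\epsilon,\delta\}^2}\right)
\]
gradient evaluations and rank-$r$ SVDs, where $\beta$ is the smoothness parameter and $D$ is the size of the domain. The first term is the complexity of mirror-prox with full-rank SVDs. We prove that the second term is optimal, up to an absolute constant, among deterministic methods with low-rank updates. The same analysis covers matrix exponentiated gradient updates, for which both a warm start and standard strict complementarity were previously required.
\end{abstract}

\section{Introduction}

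Sparse PCA, robust PCA and the recovery of low-rank and sparse covariance matrices all have convex relaxations of the form
\begin{equation}\label{eq:problem}
\min_{X\in\Sn} g(X),\qquad g(X)=\max_{y\in\K}f(X,y).
\end{equation}
Here $\Sn=\{X\in\mathbb{S}^n: X\succeq0,\ \Tr X=1\}$ is the spectrahedron, $\K$ is a simple compact convex set, and $f$ is smooth and convex-concave. Extragradient and mirror-prox methods \cite{Korpelevich,Nemirovski} solve \eqref{eq:problem} in $O(1/\epsilon)$ iterations, but each iteration may need a full eigen-decomposition. Conditional gradient methods need one eigenvector per iteration, but $O(1/\epsilon^2)$ iterations \cite{Lan,CGAL}.

Garber and Kaplan \cite{GK21,GK} obtained the advantages of both, locally. Let $(X^*,y^*)$ be a saddle-point, and suppose that the $r+1$ smallest eigenvalues of $\nabla_Xf(X^*,y^*)$ span an interval of length at least $\delta>0$. This condition is called \emph{generalized strict complementarity} (GSC). Their main theorem \cite[Theorem 1]{GK} states that if the extragradient method starts within a distance of order $\delta/\beta$ from $(X^*,y^*)$, up to a factor of at most $\sqrt r$, then all of its projections have rank at most $r$. Rank-$r$ SVDs then suffice for the $O(1/t)$ rate. Their second theorem \cite[Theorem 2]{GK} treats matrix exponentiated gradient (MEG) updates. It needs a warm start and also $r=\rank(X^*)$, and they ask whether GSC would be enough.

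The warm start is a serious restriction, because it concerns the dual variable too. Dual solutions of \eqref{eq:problem} are often far from unique, and only some of them may exhibit an eigen-gap. A point with a tiny duality gap can therefore be far from every saddle-point that satisfies GSC. In particular, a preliminary run of a slower method is not guaranteed to supply the required initialization.

Our approach does not ask the iterates to approach a particular saddle-point. We apply a rank-$k$ truncated mirror map to the \emph{sum} of all past gradients. This map is discontinuous, but we show that it behaves like an ordinary mirror map up to an additive error proportional to the $k$th eigenvalue of its output. Under GSC, every iterate with a large $k$th eigenvalue contributes proportionally to the regret against $(X^*,y^*)$, wherever that iterate lies. Since the regret is bounded, these eigenvalues are summable. A short averaging loop absorbs the discontinuities, and its total length is controlled by the same sum.

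\paragraph*{Contributions (informally stated):}
\begin{itemize}
\item \textbf{Main result:} after $N$ rank-$k$ SVDs from a cold start, our method has duality gap $O(1/\sqrt N)$ on every instance. If some saddle-point satisfies GSC with a rank $r<k$, the gap is $O(\beta D^2/N)$ as soon as $N$ exceeds a threshold of order $1/\delta^2$. See Theorem~\ref{thm:main}. Rank-$r$ SVDs suffice to implement the method; see Corollary~\ref{cor:rankr}.

\item The result holds in both the Euclidean and the von Neumann entropy setups. It thus gives a low-rank MEG-type method under GSC alone. Its bound involves $\log k$ in place of $\log n$ and does not depend on $\rank(X^*)$ or on the eigenvalues of $X^*$.

\item The method computes a certificate for its own accuracy, so it can be stopped without knowing $\delta$. See Section~\ref{sec:certificate}.

\item We prove a lower bound that matches both the threshold and the $1/\sqrt N$ rate that precedes it, including their dependence on the SVD rank. Hence the eigen-gap assumption cannot be dropped, even when the solution is unique and has rank one. See Theorem~\ref{thm:lower}.
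\end{itemize}

Our method is not one of the algorithms of \cite{GK}, and we make no claim about the global behavior of those algorithms. Our absolute constants are also much larger than theirs.

\subsection{Additional related work}

The local analysis of truncated projections and of low-rank MEG steps began with smooth objectives \cite{Garber21,GKMEG}. It was later extended to semidefinite programs with affine and convex constraints \cite{GKSDP}, again with a primal-dual warm start.

The closest global result we know is due to Garber \cite{GarberAcc} and concerns \emph{smooth} minimization. Under a complementarity condition it attains the accelerated rate with low-rank projections, at an additive cost of order $(\beta D/\delta)^2\log(1/\epsilon)$ eigenvector computations. That argument uses the fact that a small objective error forces the gradient to be close to its unique optimal value, which fails for \eqref{eq:problem}.

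Other global guarantees rest on curvature or on special structure. Block Frank-Wolfe \cite{AHHL} and the recent method of \cite{GarberNoSC} need a smooth objective with strong convexity or quadratic growth. The augmented Lagrangian method of \cite{GLS} attains $O(1/t)$ with low-rank SVDs under a primal quadratic gap condition. For linear semidefinite programs with strict complementarity, Ding and Grimmer \cite{DG} prove that spectral bundle methods have dual complexity $O(1/\epsilon)$ and primal complexity $O(1/\epsilon^2)$, with constants that depend on an error bound. They obtain linear convergence when, in addition, the dual solution is unique and enough eigenvectors are used. We assume no curvature, error bound or uniqueness.

Several of our ingredients are known. The outer loop is Nesterov's dual extrapolation \cite{Nesterov}. The inner loop is a generalized conditional gradient method \cite{Bach}, and such loops have been used before to solve proximal subproblems \cite{LanZhou,HH}. Maximizing a regularized linear function over a rank-constrained set is the oracle of \cite{AHHL}, and its vector analogue underlies the $k$-support norm \cite{AFS}. Padding a low-rank matrix with a flat spectrum, which we do in the proof of Lemma~\ref{lem:convex}, was suggested by the iterates of \cite{GKMEG,GK}. Our lower bound combines a resisting oracle \cite{NY} with the sparsity argument of \cite{Jaggi,Lan}. A related construction, for a black-box polytope under strong convexity, appears in \cite{GarberWPO}.

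\subsection{Organization of this paper}

Section~\ref{sec:setting} describes the saddle-point setting and the consequence of GSC that we use. Section~\ref{sec:maps} studies rank-$k$ mirror maps. Section~\ref{sec:method} presents the method and proves the main theorem. Section~\ref{sec:lower} proves the lower bound. The analysis of the inner loop is given in the appendix.

\section{Saddle-Point Problems and Generalized Strict Complementarity}\label{sec:setting}

Let $\K$ be a compact convex subset of a finite-dimensional inner product space. Let $f$ be differentiable on $\Sn\times\K$, convex in $X$ and concave in $y$. Each of the two spaces carries a norm $\norm{\cdot}$ with dual norm $\norm{\cdot}_*$. We write $\norm{\cdot}_F$ and $\norm{\cdot}_{\nuc}$ for the Frobenius and nuclear norms, and $\lambda_1\ge\dots\ge\lambda_n$ for eigenvalues. A \emph{rank-$k$ SVD} of a symmetric matrix returns its $k$ largest eigenvalues and corresponding orthonormal eigenvectors.

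As in \cite{GK}, we assume that on $\Sn\times\K$,
\begin{align*}
\norm{\nabla_Xf(X,y)-\nabla_Xf(X',y')}_*&\le\beta_X\norm{X-X'}+\beta_{Xy}\norm{y-y'},\\
\norm{\nabla_yf(X,y)-\nabla_yf(X',y')}_*&\le\beta_{yX}\norm{X-X'}+\beta_{y}\norm{y-y'}.
\end{align*}
Fix $\beta>0$ with $\beta\ge\max\{\beta_X+\beta_{Xy},\ \beta_y+\beta_{yX}\}$. For a point $z=(X,y)$ put $\norm z=\max\{\norm X,\norm y\}$, and for a pair $\sigma=(S,s)$ of gradient-like variables put $|\sigma|=\max\{\norm S_*,\norm s_*\}$. The operator $F=(\nabla_Xf,-\nabla_yf)$ then satisfies
\begin{equation}\label{eq:lip}
|F(z)-F(z')|\le\beta\norm{z-z'}.
\end{equation}
By convexity and concavity, any $u=(U,w)$ and $z=(X,y)$ in $\Sn\times\K$ satisfy
\begin{equation}\label{eq:mono}
\ip{F(u)}{u-z}\ge f(U,y)-f(X,w).
\end{equation}
We measure accuracy by
\[
\Gap(U,w)=\max_{y\in\K}f(U,y)-\min_{X\in\Sn}f(X,w)\ \ge\ g(U)-\min_{\Sn}g .
\]

\begin{definition}[generalized strict complementarity \cite{GK}]
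Let $z^*=(X^*,y^*)$ be a saddle-point and let $G^*=\nabla_Xf(z^*)$. It satisfies GSC with parameters $r$ and $\delta>0$ if $\lambda_{n-r}(G^*)-\lambda_n(G^*)\ge\delta$.
\end{definition}

Our bounds depend on the \emph{average eigen-gap}
\[
\delta_k(z^*)=\frac1k\sum_{i=1}^k\big(\lambda_{n-i+1}(G^*)-\lambda_n(G^*)\big)\ \ge0 .
\]
GSC with parameters $r,\delta$ gives $\delta_k(z^*)\ge(1-r/k)\delta$ for $r<k\le n$. Below, $z^*$ is an arbitrary fixed saddle-point and $\delta_k=\delta_k(z^*)$. The algorithm does not depend on this choice, so one may take the saddle-point with the largest $\delta_k$.

The eigen-gap enters the analysis only through the following inequality, which holds on the whole domain.

\begin{lemma}\label{lem:gain}
Let $\Gamma(U)=\ip{G^*-\lambda_n(G^*)I}{U}$. For every $u=(U,w)\in\Sn\times\K$ we have $\ip{F(u)}{u-z^*}\ge\Gamma(U)\ge0$. If $U\succeq aP$ for some $a\ge0$ and some orthogonal projector $P$ of rank $k$, then $\Gamma(U)\ge ka\,\delta_k$.
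\end{lemma}

\begin{proof}
By \eqref{eq:mono}, the saddle-point property and convexity,
\[
\ip{F(u)}{u-z^*}\ge f(U,y^*)-f(X^*,y^*)\ge\ip{G^*}{U-X^*}.
\]
Since $X^*$ minimizes $f(\cdot,y^*)$ over $\Sn$, it also minimizes $\ip{G^*}{\cdot}$, and so $\ip{G^*}{X^*}=\lambda_n(G^*)$. This proves the first claim. For the second, $G^*-\lambda_n(G^*)I\succeq0$ gives $\Gamma(U)\ge a\Gamma(P)$, and $\Gamma(P)\ge k\delta_k$ by Ky Fan's principle.
\end{proof}

\section{Rank-$k$ Mirror Maps for the Spectrahedron}\label{sec:maps}

\subsection{The Euclidean and von Neumann entropy setups}

Fix $2\le k\le n$ and let $\Ck=\{X\in\Sn:\rank X\le k\}$. We use the regularizer $\omega(X)=\sum_i\psi(\lambda_i(X))$ in one of two setups, with the convention $0\log0=0$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
setup & norm on $\mathbb{S}^n$ & $\psi(x)$ & $D_X^2$ & $c_k$\\
\midrule
Euclidean & $\norm{\cdot}_F$ & $x^2/2$ & $1/2$ & $\sqrt{2/k}$\\
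entropy & $\norm{\cdot}_{\nuc}$ & $x\log x$ & $\log k$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
In both setups $\max_{\Ck}\omega-\min_{\Ck}\omega\le D_X^2$. For $S\in\mathbb{S}^n$ and $X'\in\Ck$ define
\[
\Phi_X(S)=\max_{X\in\Ck}\{\ip SX-\omega(X)\},\qquad
\Delta(X';S)=\Phi_X(S)-\ip S{X'}+\omega(X')\ge0 .
\]
Let $(\lambda_i,v_i)_{i\le k}$ be a rank-$k$ SVD of $S$, with ties broken by any fixed rule. By the trace inequality $\ip SX\le\sum_i\lambda_i(S)\lambda_i(X)$, the maximum is attained at
\begin{equation}\label{eq:map}
X(S)=\sum_{i=1}^kx_iv_iv_i^\top,\qquad
x_i=\begin{cases}\max\{\lambda_i-\theta,0\}&\text{(Euclidean)},\\ \exp(\lambda_i-\theta-1)&\text{(entropy)},\end{cases}
\end{equation}
where $\theta$ is chosen so that $\sum_{i\le k}x_i=1$. Thus $X(S)$ is the truncated projection or the truncated matrix exponential. We define the \emph{jump} at $S$ to be
\[
J(S)=c_k\,k\,x_k\in[0,c_k].
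\]
Since $x_1\ge\dots\ge x_k$, Lemma~\ref{lem:gain} gives
\begin{equation}\label{eq:gain}
\Gamma(X(S))\ge\delta_kJ(S)/c_k .
\end{equation}

For the dual variable, let $\omega_y$ be continuous and $1$-strongly convex on $\K$, for instance a Bregman distance from an arbitrary point. Put $D_y^2=\max_\K\omega_y-\min_\K\omega_y$. Let $\Phi_y(s)$ and $y(s)$ be the maximum and the maximizer of $\ip sy-\omega_y(y)$ over $\K$, and put $\Delta_y(y;s)=\Phi_y(s)-\ip sy+\omega_y(y)$. Strong convexity gives the standard bounds
\begin{equation}\label{eq:dual}
\Delta_y(y;s)\ge\tfrac12\norm{y-y(s)}^2,\qquad
\norm{y(s)-y(s')}\le\norm{s-s'}_*,\qquad
\Delta_y(y(s);s')\le\tfrac12\norm{s-s'}_*^2 .
\end{equation}
For $\sigma=(S,s)$ we write $z(\sigma)=(X(S),y(s))$ and $\Phi(\sigma)=\Phi_X(S)+\Phi_y(s)$. Finally, let
\[
D^2=D_X^2+D_y^2 .
\]
The diameter of $\K$ is at most $2\sqrt2D_y$, and that of $\Sn$ is $\sqrt2$ or $2$, depending on the setup. In both setups $\Sn\times\K$ therefore has diameter at most $3D$.

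\subsection{Strong convexity up to a jump}

The set $\Ck$ is not convex when $k<n$, and the analogue of the first bound in \eqref{eq:dual} can fail for $X(S)$. The next lemma, which is the central step of the analysis, shows that it fails by at most $J(S)$. The idea is to pad both matrices with the eigenvalue $x_k$ and to apply ordinary strong convexity to the padded matrices.

\begin{lemma}\label{lem:convex}
For all $S\in\mathbb{S}^n$ and $X'\in\Ck$,
\[
\norm{X'-X(S)}\le\sqrt{2\Delta(X';S)}+J(S).
\]
\end{lemma}

\begin{proof}
Write $X=X(S)$, $\Delta=\Delta(X';S)$, $a=x_k$ and $P=\sum_{i\le k}v_iv_i^\top$. Let
\[
M=\sum_{i\le k}\psi'(x_i)v_iv_i^\top+\psi'(a)(I-P).
\]
By \eqref{eq:map}, $\lambda_i-\theta\le\psi'(x_i)$ for $i\le k$, with equality whenever $x_i>0$. For $i>k$ we have $\lambda_i(S)-\theta\le\lambda_k-\theta\le\psi'(a)$. Hence $M-S+\theta I$ is positive semidefinite and orthogonal to $X$. Since $\Tr X=\Tr X'$, it follows that $\ip S{X-X'}\ge\ip M{X-X'}$, and so
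\begin{equation}\label{eq:conv1}
\Delta\ge\omega(X')-\omega(X)-\ip M{X'-X}.
\end{equation}

Let $P'$ be an orthogonal projector of rank $k$ whose range contains that of $X'$. Let $W$ be the sum of the ranges of $P$ and $P'$, so that $k\le\dim W\le2k$. From now on we regard all matrices as operators on $W$, which is invariant under $M$. Define
\[
Y=X+a(I_W-P),\qquad Y'=X'+a(I_W-P').
\]
Then $M=\psi'(Y)$ on $W$ and
\[
Y'-Y=X'-X+a(P-P').
\]
Each padding replaces $\dim W-k$ zero eigenvalues by $a$. Therefore $\Tr\psi(Y')-\Tr\psi(Y)=\omega(X')-\omega(X)$, and $\mu:=\Tr Y=\Tr Y'\le1+ka$. The range of $P$ is spanned by $k$ leading eigenvectors of $M$, so $\ip M{P-P'}\ge0$ by Ky Fan's principle. Together with \eqref{eq:conv1}, this gives
\[
B:=\Tr\psi(Y')-\Tr\psi(Y)-\ip{\psi'(Y)}{Y'-Y}\le\Delta .
\]

In the Euclidean setup $B=\frac12\norm{Y'-Y}_F^2$ and $\norm{P-P'}_F\le\sqrt{2k}$. Thus $\norm{X'-X}_F\le\sqrt{2\Delta}+\sqrt{2k}\,a$, as claimed.

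In the entropy setup $a>0$ and $B=\Tr Y'(\log Y'-\log Y)$. The quantum Pinsker inequality \cite[Chapter 5]{Watrous} states that $\Tr Z'(\log Z'-\log Z)\ge\frac12\norm{Z'-Z}_{\nuc}^2$ for positive semidefinite $Z,Z'$ of unit trace. Applying it to $Y/\mu$ and $Y'/\mu$ gives $\norm{Y'-Y}_{\nuc}\le\sqrt{2\mu\Delta}$. Since $\norm{P-P'}_{\nuc}\le2k$ and $\sqrt\mu\le1+ka/2$, we get
\[
\norm{X'-X}_{\nuc}\le(1+ka/2)\sqrt{2\Delta}+2ka .
\]
If $\sqrt{2\Delta}\le2$, the right-hand side is at most $\sqrt{2\Delta}+3ka$. Otherwise the claim is trivial, because $\norm{X'-X}_{\nuc}\le2$.
\end{proof}

We will need a version in which $\Delta$ and $J$ are evaluated at different points.

\begin{lemma}\label{lem:stable}
For all $S,S'\in\mathbb{S}^n$ and $X'\in\Ck$,
\[
\norm{X'-X(S)}\le2\sqrt{2\Delta(X';S')}+2\norm{S-S'}_*+2J(S).
\]
\end{lemma}

\begin{proof}
Let $d=\norm{X'-X(S)}$ and $e=\norm{S-S'}_*$. From $\Phi_X(S')\ge\Phi_X(S)+\ip{S'-S}{X(S)}$ we get $\Delta(X';S)\le\Delta(X';S')+ed$. Lemma~\ref{lem:convex} then gives
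\[
d\le\sqrt{2\Delta(X';S')}+\sqrt{2ed}+J(S)\le\sqrt{2\Delta(X';S')}+e+d/2+J(S).\qedhere
\]
\end{proof}

\section{Dual Extrapolation with Low-Rank Updates}\label{sec:method}

The method is given in Algorithm~\ref{alg}. It runs in epochs. Each epoch starts with an extrapolation step and tests a computable residual $E_i$. If the test fails, the new low-rank matrix is averaged into the candidate and the test is repeated with a larger tolerance. An epoch that passes its first test is an ordinary dual extrapolation step and costs two rank-$k$ SVDs.

\begin{algorithm}[ht]
\caption{Low-rank dual extrapolation}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} SVD rank $k$, budget $N$
\State \textbf{Parameters:} $\eta=1/(32\beta)$, \ $\tau=D/\sqrt N$, \ $\gamma_i=3/(i+2)$
\State \textbf{Initialization:} $\sigma_0=(0,0)$ and $z_0=z(\sigma_0)$ \hfill\{$X_0=P/k$, where $P$ is any rank-$k$ projector\}
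\For{epochs $t=1,2,\dots$}
  \State $\sigma_1=\sigma_0-\eta F(z_0)$, \ $z_1=(X_1,y_1)=z(\sigma_1)$ \hfill\{one rank-$k$ SVD\}
  \State $U_1=X_1$, \ $\bar\omega_1=\omega(X_1)$
  \For{$i=1,2,\dots$}
    \State $u_i=(U_i,y_i)$
    \State $\sigma_{i+1}=\sigma_0-\eta F(u_i)$, \ $z_{i+1}=(X_{i+1},y_{i+1})=z(\sigma_{i+1})$ \hfill\{one rank-$k$ SVD\}
    \State $E_i=\Phi(\sigma_{i+1})-\ip{\sigma_{i+1}}{u_i}+\bar\omega_i+\omega_y(y_i)$
    \If{$E_i\le i\tau^2$}
      \State set $u^t=u_i$, $\sigma_0=\sigma_{i+1}$, $z_0=z_{i+1}$, and go to the next epoch
    \EndIf
    \State $U_{i+1}=(1-\gamma_{i+1})U_i+\gamma_{i+1}X_{i+1}$, \ $\bar\omega_{i+1}=(1-\gamma_{i+1})\bar\omega_i+\gamma_{i+1}\omega(X_{i+1})$
  \EndFor
\EndFor
\State \textbf{Output:} stop before the $(N+1)$th SVD, and return $\bar u=\frac1T\sum_{t=1}^Tu^t$, where $T$ is the number of completed epochs
\end{algorithmic}
\end{algorithm}

Each SVD is accompanied by one evaluation of $F$ and one evaluation of $y(\cdot)$. The value $\Phi(\sigma_{i+1})$ is read off from $z_{i+1}$, so the test needs no further SVD.

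\begin{theorem}[main theorem]\label{thm:main}
Run Algorithm~\ref{alg} in either setup with $2\le k\le n$ and $N\ge400$, and put $A=1536\,c_k\beta D$. Then $T\ge1$ and
\begin{equation}\label{eq:always}
\Gap(\bar u)\le\frac{64\beta D^2}{T}\le\max\left\{\frac{1024\,\beta D^2}{N},\ \frac{A}{\sqrt N}\right\}.
\end{equation}
If some saddle-point has $\delta_k>0$ and $N\ge(A/\delta_k)^2$, then $T\ge N/16$ and hence
\begin{equation}\label{eq:fast}
\Gap(\bar u)\le\frac{64\beta D^2}{T}\le\frac{1024\,\beta D^2}{N}.
\end{equation}
\end{theorem}

\begin{remark}
In the Euclidean setup take $\omega_y(y)=\frac12\norm{y-y'}_2^2$ for any $y'\in\K$, and take the smallest admissible $\beta$. Then $\beta D^2$ is at most the numerator of the bound in \cite[Theorem 1]{GK}. So \eqref{eq:fast} recovers that bound up to an absolute constant, with no condition on the initialization, for any $k\ge r+1$. Rank $r+1$ is also what \cite{GK} uses to certify its projections. In the entropy setup, the quantity $D^2$ of \cite[Theorem 2]{GK} is at least $\log n$, whereas ours is $\log k+D_y^2$.
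\end{remark}

The next corollary states the result for the nonsmooth problem, with the SVD rank and the eigen-gap assumption of \cite[Theorem 1]{GK}. We assume $2r\le n$, since otherwise two rank-$r$ SVDs already give a full decomposition.

\begin{corollary}\label{cor:rankr}
Suppose that some saddle-point satisfies GSC with parameters $r,\delta$, where $2r\le n$. Given $\epsilon>0$, and without knowledge of $\delta$, one can compute $\bar u=(\bar X,\bar y)$ with $g(\bar X)-\min_{\Sn}g\le\Gap(\bar u)\le\epsilon$ using
\begin{align*}
&O\left(1+\frac{\beta D^2}{\epsilon}+\frac{\beta^2D^2}{r\max\{\epsilon,\delta\}^2}\right)&&\text{in the Euclidean setup, where }D^2=\tfrac12+D_y^2,\\
&O\left(1+\frac{\beta D^2}{\epsilon}+\frac{\beta^2D^2}{\max\{\epsilon,\delta\}^2}\right)&&\text{in the entropy setup, where }D^2=\log(2r)+D_y^2,
\end{align*}
gradient evaluations, dual steps and rank-$r$ SVDs. The hidden constants are absolute.
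\end{corollary}

\begin{proof}
Take $k=2r$, so that $\delta_k\ge\delta/2$. Let $V\in\R^{n\times r}$ hold $r$ leading eigenvectors of $S$. The next $r$ eigenpairs of $S$ are the leading ones of $S-\mu VV^\top$ for any $\mu>\lambda_1(S)-\lambda_n(S)$. Hence a rank-$k$ SVD costs two rank-$r$ SVDs.

By Theorem~\ref{thm:main}, the computable quantity $64\beta D^2/T$ is at most $\epsilon$ whenever
\[
N\ge N_\epsilon:=\max\left\{400,\ \frac{1024\beta D^2}{\epsilon},\ \frac{A^2}{\max\{\epsilon,\delta_k\}^2}\right\}.
\]
Run the algorithm with $N=400,800,1600,\dots$ until this quantity is at most $\epsilon$. The budgets sum to at most $4N_\epsilon$.
\end{proof}

\begin{remark}
Suppose that $f(X,y)=h(X)+y^\top(\mathcal A(X)-b)$ with $h$ smooth and convex and $\mathcal A$ linear. By \cite[Lemma 5]{GK}, every subgradient of $g$ that certifies the optimality of a minimizer $X^*$ equals $\nabla_Xf(X^*,y^*)$ for some saddle-point $(X^*,y^*)$. For such objectives it is enough that one of these subgradients has the eigen-gap.
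\end{remark}

We prove Theorem~\ref{thm:main} through three lemmas. Within an epoch we write $\sigma_i=(S_i,s_i)$ and $u_0=z_0$. If epoch $t$ ends at $i=j_t$, it uses $j_t+1$ SVDs, and there are convex weights $\alpha_1,\dots,\alpha_{j_t}$ with
\[
U_{j_t}=\sum_{i=1}^{j_t}\alpha_iX_i,\qquad \bar\omega_{j_t}=\sum_{i=1}^{j_t}\alpha_i\omega(X_i).
\]
For a completed epoch define
\[
\Delta_t=\sum_{i=1}^{j_t}\alpha_i\Delta(X_i;S_0)+\Delta_y(y_{j_t};s_0),\qquad
J_t=\min_{1\le i\le j_t}J(S_i),\qquad
\rho_t=\max_{0\le i,m\le j_t+1}\norm{z_i-z_m}.
\]
All sums over $t$ run from $1$ to $T$. The first lemma is a regret bound. It also shows that an eigen-gap makes the jumps summable.

\begin{lemma}\label{lem:regret}
If $T\ge1$, then
\[
\Gap(\bar u)\le\frac{64\beta D^2}{T},\qquad \sum_t\Delta_t\le2D^2,\qquad \delta_k\sum_tJ_t\le64\,c_k\beta D^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma^t$ be the value of $\sigma_0$ in epoch $t$, so that $\sigma^1=0$ and $\sigma^{t+1}=\sigma^t-\eta F(u^t)$. Let $E^t$ be the accepted residual and put $\Omega^t=\bar\omega_{j_t}+\omega_y(y_{j_t})$. By definition,
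\[
E^t=\Phi(\sigma^{t+1})-\ip{\sigma^{t+1}}{u^t}+\Omega^t,\qquad
\Delta_t=\Phi(\sigma^t)-\ip{\sigma^t}{u^t}+\Omega^t .
\]
Subtracting gives $\eta\ip{F(u^t)}{u^t}+\Delta_t=E^t+\Phi(\sigma^t)-\Phi(\sigma^{t+1})$. Hence, for every $z\in\Sn\times\K$,
\[
\eta\sum_t\ip{F(u^t)}{u^t-z}+\sum_t\Delta_t=\sum_tE^t+\Phi(0)+\ip{\sigma^{T+1}}{z}-\Phi(\sigma^{T+1}).
\]
The tests ensure that $\sum_tE^t\le\tau^2\sum_tj_t\le\tau^2N=D^2$.

For every $X\in\Sn$, of any rank, we have $\ip SX\le\lambda_1(S)\le\Phi_X(S)+\max_{\Ck}\omega$, because $\Ck$ contains all rank-one points of $\Sn$. Likewise $\ip sy\le\Phi_y(s)+\max_\K\omega_y$ for $y\in\K$. Since $\Phi(0)=-\min_{\Ck}\omega-\min_\K\omega_y$, we conclude that
\begin{equation}\label{eq:regret}
\eta\sum_t\ip{F(u^t)}{u^t-z}+\sum_t\Delta_t\le2D^2 .
\end{equation}
The first claim follows from \eqref{eq:regret}, \eqref{eq:mono} and Jensen's inequality. For the other two, take $z=z^*$. By Lemma~\ref{lem:gain}, the linearity of $\Gamma$ and \eqref{eq:gain},
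\[
\ip{F(u^t)}{u^t-z^*}\ge\sum_i\alpha_i\Gamma(X_i)\ge\delta_kJ_t/c_k\ge0 .\qedhere
\]
\end{proof}

The second lemma bounds the length of an epoch by the spread of its iterates. The residual decays like $\varrho^2/i$, as usual for conditional gradient methods, while the tolerance grows like $i\tau^2$. The length is therefore \emph{linear} in $\varrho/\tau$, which is what lets us use the bound on $\sum_tJ_t$. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:length}
Suppose that an epoch has computed $z_1,\dots,z_{j+1}$, where $j\ge1$, and that its tests with $i<j$ have failed. Let $\varrho$ satisfy $\varrho\ge\norm{z_1-z_0}/8$ and $\varrho\ge\norm{z_i-z_m}$ for all $1\le i,m\le j+1$. Then $j+1\le2+3\varrho/(2\tau)$.
\end{lemma}

The third lemma bounds the spread. Lemma~\ref{lem:stable} involves the jump at only one of its two points. Thus a single iterate with a small jump confines the whole epoch.

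\begin{lemma}\label{lem:spread}
The number $\varrho_t=\rho_t/8+4J_t$ satisfies the conditions of Lemma~\ref{lem:length} in epoch $t$, with $j=j_t$. Moreover,
\[
\sum_t\varrho_t\le\frac23D\sqrt T+\frac{16}3\sum_tJ_t+\frac D2 .
\]
\end{lemma}

\begin{proof}
Consider epoch $t$ and write $j=j_t$. Each $U_i$ is a convex combination of $X_1,\dots,X_i$, so $u_0,\dots,u_j$ are within distance $\rho_t$ of each other. By \eqref{eq:lip},
\begin{equation}\label{eq:sigmas}
|\sigma_i-\sigma_m|\le\rho_t/32\qquad(1\le i,m\le j+1).
\end{equation}
Let $\widehat X^t=X_{i^*}$, where $i^*$ attains the minimum in the definition of $J_t$. Lemma~\ref{lem:stable} and \eqref{eq:sigmas} give
\begin{equation}\label{eq:anchor}
\norm{X'-\widehat X^t}\le2\sqrt{2\Delta(X';S_m)}+\varrho_t/2\qquad(X'\in\Ck,\ 1\le m\le j+1).
\end{equation}
Taking $X'=X_m$, for which $\Delta(X_m;S_m)=0$, shows that $X_1,\dots,X_{j+1}$ are within distance $\varrho_t$ of each other. The same holds for $y_1,\dots,y_{j+1}$ by \eqref{eq:dual} and \eqref{eq:sigmas}. Also $\norm{z_1-z_0}/8\le\rho_t/8\le\varrho_t$. This proves the first claim.

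We next bound the distance to $z_0$. Some $i\in\{1,\dots,j\}$ has $\Delta(X_i;S_0)\le\Delta_t$. If $t\ge2$, then $S_0$ and $X_0=X(S_0)$ are the last matrices computed in epoch $t-1$. Applying \eqref{eq:anchor} for that epoch, once with $X'=X_i$ and once with $X'=X_0$, yields
\[
\norm{X_i-X_0}\le2\sqrt{2\Delta_t}+\varrho_{t-1}.
\]
This also holds for $t=1$ if we set $\varrho_0=3D$. By \eqref{eq:dual} we have $\norm{y_j-y_0}\le\sqrt{2\Delta_t}$. Combining these bounds with the first claim gives $\rho_t\le2\sqrt{2\Delta_t}+\varrho_{t-1}+\varrho_t$, and hence
\[
\varrho_t\le\tfrac18\big(2\sqrt{2\Delta_t}+\varrho_{t-1}+\varrho_t\big)+4J_t .
\]
By Lemma~\ref{lem:regret} and the Cauchy-Schwarz inequality, $\sum_t\sqrt{2\Delta_t}\le2D\sqrt T$. Summing over $t$ therefore gives $\frac34\sum_t\varrho_t\le\frac12D\sqrt T+\frac38D+4\sum_tJ_t$.
\end{proof}

We can now count the SVDs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
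Lemma~\ref{lem:length} with $\varrho=3D$ shows that any epoch, completed or not, uses at most $2+\frac92\sqrt N$ SVDs. This is less than $N$, so $T\ge1$. The bound $\Gap(\bar u)\le64\beta D^2/T$ is then part of Lemma~\ref{lem:regret}.

We apply this crude bound to the interrupted epoch, and Lemmas~\ref{lem:length} and~\ref{lem:spread} to the completed ones:
\[
N\le2T+\frac{3\sqrt N}{2D}\sum_t\varrho_t+2+\frac92\sqrt N
\le2T+\sqrt{TN}+\frac{8\sqrt N}{D}\sum_tJ_t+\frac{21}4\sqrt N+2 .
\]
If $T\ge N/16$, both \eqref{eq:always} and \eqref{eq:fast} hold. Suppose that $T<N/16$. Then $2T+\sqrt{TN}<3N/8$. Since $N\ge400$, we also have $\frac{21}4\sqrt N+2\le7N/24$. It follows that
\begin{equation}\label{eq:manyjumps}
\sum_tJ_t>\frac{D\sqrt N}{24}.
\end{equation}
As $J_t\le c_k$, we get $T>D\sqrt N/(24c_k)$. Hence $64\beta D^2/T<A/\sqrt N$, which proves \eqref{eq:always}.

If $\delta_k>0$, then \eqref{eq:manyjumps} and the last bound of Lemma~\ref{lem:regret} give $\sqrt N<A/\delta_k$. So the case $T<N/16$ cannot occur when $N\ge(A/\delta_k)^2$. This proves \eqref{eq:fast}.
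\end{proof}

\subsection{Efficiently-computable certificates and cost}\label{sec:certificate}

The bound $\Gap(\bar u)\le64\beta D^2/T$ holds on every instance and for every $k\ge2$. The number of completed epochs is therefore a certificate of accuracy. Choosing $k$ too small can slow the method down to the rate in \eqref{eq:always}, but it cannot invalidate the certificate.

Under the conditions of \eqref{eq:fast}, the completed epochs use at most $16$ SVDs on average, and the accepted matrices have rank at most $16k$ on average. Unlike the methods of \cite{GK}, Algorithm~\ref{alg} stores a sum of gradients $S_0$. If $f$ is bilinear, this sum is a multiple of the gradient at the average dual iterate, so it has the same structure as one gradient. Like \cite{GK}, we assume that the SVDs are exact.

\section{A Lower Bound for Methods with Low-Rank Updates}\label{sec:lower}

We now show that the additive cost of a cold start cannot be reduced. A \emph{deterministic first-order method} queries points $(X_q,y_q)\in\Sn\times\K$ for $q=1,\dots,Q$, receives $f$ and both partial gradients at each of them, and outputs $X_{Q+1}\in\Sn$. Each query, and the output, may be any function of the earlier answers.

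\begin{definition}
Let $W_0=\{0\}$, and let $W_q$ be the sum of the ranges of $X_1,\dots,X_q$. A method has \emph{rank budget} $(k,N)$ if, on every instance, the chain $W_0\subseteq\dots\subseteq W_{Q+1}$ grows at most $N$ times, and by at most $k$ dimensions each time.
\end{definition}

Algorithm~\ref{alg} has rank budget $(k,N)$. So does any method that builds its primal points from at most $N$ matrices of rank $k$, such as a conditional gradient method or the extragradient method with truncated projections. The definition places no restriction on the dual queries or on the computation between queries.

Fix $\beta,R>0$ and positive integers $k,m,Q$. Let $b=1$ in the Euclidean setup and $b=k$ in the entropy setup. Let $n=bm+1$, and let $\K$ be the Euclidean ball of radius $R$ about the origin of $\R^{m+Q}$. Consider the family of instances
\begin{equation}\label{eq:hard}
f(X,y)=\beta\sum_{i=1}^m\ip{a_i}{y}\ip{P_i}{X},
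\end{equation}
where $a_1,\dots,a_m$ are orthonormal vectors and $P_1,\dots,P_m$ are mutually orthogonal projectors of rank $b$.

\begin{theorem}\label{thm:lower}
Every instance \eqref{eq:hard} satisfies \eqref{eq:lip} and has a unique minimizer, of rank one. It also has a saddle-point that satisfies GSC with $r=1$ and $\delta=\beta R/\sqrt m$. Let $\epsilon>0$, and suppose that a deterministic first-order method has rank budget $(k,N)$ with
\[
N\le\frac bk\cdot\frac{\beta^2R^2}{\max\{\epsilon,\delta\}^2}.
\]
Then on some instance \eqref{eq:hard} its output satisfies
\[
g(X_{Q+1})-\min_{\Sn}g\ \ge\ \beta R\sqrt{\frac b{kN}}\ \ge\ \epsilon .
\]
\end{theorem}

\begin{proof}
The map $X\mapsto(\ip{P_i}X)_{i\le m}$ into $\ell_2$ has norm at most $1$ with respect to the nuclear norm, and also with respect to the Frobenius norm when $b=1$. This gives \eqref{eq:lip}.

Let $v$ be a unit vector with $\sum_iP_i=I-vv^\top$. We have
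\[
g(X)=\beta R\Big(\sum_{i=1}^m\ip{P_i}X^2\Big)^{1/2},
\]
so $X^*=vv^\top$ is the unique minimizer and $g(X^*)=0$. Put $y^*=Rm^{-1/2}\sum_ia_i$. Then $f(X^*,\cdot)=0$ and $f(\cdot,y^*)\ge0$, so $(X^*,y^*)$ is a saddle-point. Its gradient is $G^*=\delta(I-vv^\top)$, which has the claimed eigen-gap.

We construct the instance while the method runs. The assumption on $N$ implies $kN\le bm$. We maintain pairs $(a_i,P_i)$ for $i\le\ell$, starting from $\ell=0$, such that the range $L$ of $\sum_{i\le\ell}P_i$ contains the ranges of all primal points seen so far.

Suppose that a new point $X_q$, which may be the output, has a range that is not contained in $L$. Since $W_{q-1}\subseteq L$, the chain grows at step $q$, and the projection of $W_q$ onto $L^\perp$ has dimension at most $k$. We cover this projection with at most $k/b$ new mutually orthogonal projectors of rank $b$ on $L^\perp$. We choose each new unit vector $a_i$ orthogonal to the earlier ones and to all dual queries so far, including the current one. There is room for these choices, because $\ell\le kN/b\le m$ throughout and the dual space has dimension $m+Q$. Every query is answered according to the partial sum of \eqref{eq:hard} over $i\le\ell$, taken after this update.

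At any time the chosen pairs can be completed to an instance \eqref{eq:hard} in which the remaining $a_i$ are orthogonal to all dual queries so far. A pair added after query $q$ satisfies $\ip{P_i}{X_q}=0$ and $\ip{a_i}{y_q}=0$. It therefore contributes nothing to the value or to either gradient at that query. Thus all answers are those of a genuine instance, which also justifies our use of the rank budget at each step.

Complete the instance after the output is produced. The range of $X_{Q+1}$ lies in $L$, so $\sum_{i\le\ell}\ip{P_i}{X_{Q+1}}=1$. By the Cauchy-Schwarz inequality, $g(X_{Q+1})\ge\beta R/\sqrt\ell\ge\beta R\sqrt{b/(kN)}$.
\end{proof}

\begin{remark}
For these instances we may take $\omega_y(y)=\frac12\norm y_2^2$, so that $D^2=D_X^2+R^2/2$. They satisfy GSC with gap $\delta$ for every rank $1\le r<n$. Apply Theorem~\ref{thm:lower} with $k=r$. It matches the last term in both bounds of Corollary~\ref{cor:rankr} up to an absolute constant, provided $R^2\ge D_X^2$. Taking $m=kN/b$ shows that the term $A/\sqrt N$ in \eqref{eq:always} is optimal in the same sense. In particular, a unique rank-one solution does not by itself allow a dimension-independent rate faster than $1/\sqrt N$.
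\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} does not cover randomized methods, or methods that query full-rank matrices, such as a low-rank matrix plus a multiple of the identity. The term $\beta D^2/\epsilon$ matches exact mirror-prox, but we do not claim that it is optimal when the rank $r$ is fixed.
\end{remark}

\appendix

\section{Proof Omitted from Section~\ref{sec:method}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
We may assume that $j\ge2$. Split the residual as $E_i=E_i^X+E_i^y$, where
\[
E_i^X=\Phi_X(S_{i+1})-\ip{S_{i+1}}{U_i}+\bar\omega_i,\qquad E_i^y=\Delta_y(y_i;s_{i+1}).
\]
Recall that $S_{i+1}=S_0-\eta\nabla_Xf(u_i)$, $s_{i+1}=s_0+\eta\nabla_yf(u_i)$ and $\eta\beta=1/32$.

\paragraph*{Movement of the iterates.} We claim that
\begin{equation}\label{eq:move}
|\sigma_{i+1}-\sigma_i|\le\gamma_i\varrho/4\quad(1\le i\le j),\qquad
\norm{u_{i+1}-u_i}\le\gamma_{i+1}\varrho\quad(1\le i<j).
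\end{equation}
By \eqref{eq:lip}, $|\sigma_{i+1}-\sigma_i|\le\norm{u_i-u_{i-1}}/32$. Since $u_1=z_1$, $u_0=z_0$ and $\gamma_1=1$, the first bound holds for $i=1$. Suppose that it holds for some $i<j$. Then \eqref{eq:dual} gives $\norm{y_{i+1}-y_i}\le\gamma_i\varrho/4\le\gamma_{i+1}\varrho$. Also $\norm{U_{i+1}-U_i}=\gamma_{i+1}\norm{X_{i+1}-U_i}\le\gamma_{i+1}\varrho$. This proves the second bound for $i$, which implies the first bound for $i+1$.

From \eqref{eq:move} and \eqref{eq:dual} we obtain
\begin{equation}\label{eq:Ey}
E_i^y\le\gamma_i^2\varrho^2/32\qquad(1\le i\le j).
\end{equation}
Since $U_1=X_1$, we also have
\begin{equation}\label{eq:E1}
E_1^X=\Delta(X_1;S_2)\le\Delta(X_1;S_2)+\Delta(X_2;S_1)=\ip{S_2-S_1}{X_2-X_1}\le\varrho^2/4 .
\end{equation}

\paragraph*{A potential function.} For $1\le l,i\le j$ let
\[
H(l,i)=\eta f(U_l,y_i)-\ip{S_0}{U_l}+\bar\omega_l+\ip{s_0}{y_i}-\omega_y(y_i),\qquad h_i=H(i,i).
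\]
Integrating \eqref{eq:lip} along a segment shows that $f(u')\le f(u)+\ip{\nabla f(u)}{u'-u}+\beta\norm{u'-u}^2$. Using this and \eqref{eq:move}, for $i<j$ we get
\begin{align}
h_{i+1}-h_i&\le\gamma_{i+1}\big[-\ip{S_{i+1}}{X_{i+1}-U_i}+\omega(X_{i+1})-\bar\omega_i\big]\nonumber\\
&\quad+\big[\ip{s_{i+1}}{y_{i+1}-y_i}-\omega_y(y_{i+1})+\omega_y(y_i)\big]+\gamma_{i+1}^2\varrho^2/32\nonumber\\
&=-\gamma_{i+1}E_i^X+E_i^y+\gamma_{i+1}^2\varrho^2/32 .\label{eq:descent}
\end{align}
Averaging the definition of $\Phi_X$ over $X_1,\dots,X_j$ gives $\ip{S_{i+1}}{U_j}-\bar\omega_j\le\Phi_X(S_{i+1})$. Hence convexity of $f(\cdot,y_i)$ and concavity of $f(U_j,\cdot)$ imply, respectively,
\begin{align*}
H(j,i)-h_i&\ge-\ip{S_{i+1}}{U_j-U_i}+\bar\omega_j-\bar\omega_i\ge-E_i^X,\\
H(j,i)-h_j&\le\ip{s_{j+1}}{y_i-y_j}-\omega_y(y_i)+\omega_y(y_j)\le E_j^y .
\end{align*}
So the numbers $q_i=h_i-h_j-E_j^y$ satisfy $q_i\le E_i^X$ and $q_j=-E_j^y$.

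\paragraph*{Summation.} Since $\gamma_{i+1}=3/(i+3)$, we have $\gamma_{i+1}E_i^X\ge(2q_i+E_i^X)/(i+3)$. Substitute this and \eqref{eq:Ey} into \eqref{eq:descent}, and multiply by $(i+2)(i+3)$. For $i\ge1$,
\[
(i+2)(i+3)(\gamma_i^2+\gamma_{i+1}^2)\le9\left(\tfrac43+\tfrac34\right)\le19,
\]
so we obtain
\[
(i+2)(i+3)q_{i+1}\le(i+1)(i+2)q_i-(i+2)E_i^X+19\varrho^2/32 .
\]
Put $m=j-1$ and sum over $i=1,\dots,m$. By \eqref{eq:E1} and \eqref{eq:Ey},
\[
6q_1\le48\varrho^2/32,\qquad -(j+1)(j+2)q_j\le9\varrho^2/32,\qquad (i+2)E_i^y\le3\varrho^2/32 .
\]
Therefore
\[
\sum_{i=1}^m(i+2)E_i\le(22m+57)\,\varrho^2/32 .
\]
The tests with $i\le m$ have failed, so the left-hand side exceeds
\[
\tau^2\sum_{i=1}^mi(i+2)=\tau^2m(m+1)(2m+7)/6 .
\]
Since $m(22m+57)\le11(m+1)(2m+7)$, we conclude that $m^2\tau^2\le\frac{66}{32}\varrho^2\le\frac94\varrho^2$. Thus $j+1=m+2\le2+3\varrho/(2\tau)$.
\end{proof}

\end{document}
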